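\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Cl}{C_{\ell_1}}

\begin{document}

\title{Maximum and minimum relative entropy of coherence for a given $\ell_1$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Rana, Parashar and Lewenstein that the relative entropy of coherence of a density matrix, measured in bits, is at most the sum $b$ of the absolute values of its off-diagonal entries. More precisely, its maximum for a given $b$ is the linear interpolation of $\log_2(1+b)$ between the integers, and we find all matrices that attain it. We also extend the conjectured inequality to block matrices, and determine the minimum for every $b$ and every order. The dual argument used for the minimum proves a conjecture of Fannes, de Melo, Roga and \.Zyczkowski as well: the Holevo quantity of three quantum states is at most the entropy of their weighted matrix of root fidelities.
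\end{abstract}

\noindent{\it AMS Classification:} 15A42, 15A45, 81P45

\section{Introduction}

A density matrix is a positive semi-definite complex matrix $A$ of trace one, and its entropy is $S(A)=-\tr(A\ln A)$. Let $\Delta(A)$ denote the diagonal part of $A$. The \emph{relative entropy of coherence} and the \emph{$\ell_1$-norm of coherence} are
\[
C_r(A)=S(\Delta(A))-S(A),\qquad \Cl(A)=\sum_{i\ne j}|A_{ij}|.
\]
These are the two basic measures of quantum coherence \cite{BCP}; see \cite{Hu} for a survey. The first gives the rate at which coherence can be distilled from $A$ \cite{WY}, while the second can be read directly from the entries.

Our starting point is a conjecture of Rana, Parashar and Lewenstein \cite{RPL}. With entropy in bits it reads $C_r\le\Cl$. We use natural logarithms, so it takes the following form.

\begin{conjecture}
Every density matrix $A$ satisfies $C_r(A)\le \ln 2\cdot \Cl(A)$.
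\end{conjecture}

The inequality is known for matrices of rank one \cite{RPL,Chen}, and for mixtures of such a matrix with a diagonal one, which include all density matrices of order two \cite{RPWL}. For general $A$, Rana, Parashar, Winter and Lewenstein \cite{RPWL} proved
\begin{equation}\label{known}
C_r(A)\le\ln(1+\Cl(A)).
\end{equation}
This gives the conjecture when $\Cl(A)\ge1$, and up to a factor $1/\ln2$ otherwise. They also gave a perturbative argument for very small $\Cl(A)$, and left the general case open.

We find the optimal upper bound for every value of $\Cl$. Define $\Lambda$ on $[1,\infty)$ by
\[
\Lambda(k+\theta)=(1-\theta)\ln k+\theta\ln(k+1),\qquad k=1,2,\dots,\quad 0\le\theta\le1,
\]
and let $J_k$ be the all-ones matrix of order $k$.

\begin{theorem}\label{main}
Every density matrix $A$ satisfies
\[
C_r(A)\le\Lambda(1+\Cl(A)),
\]
and the bound is attained for every value of $\Cl(A)$. Put $k=\lfloor 1+\Cl(A)\rfloor$. Equality holds if and only if $A$ is a direct sum of positive multiples of $J_k$ and $J_{k+1}$, up to zero rows and columns, a permutation of the indices, and conjugation by a diagonal unitary matrix.
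\end{theorem}

Since $\Lambda(1+b)\le b\ln2$, the conjecture follows. The theorem also improves \eqref{known} whenever $\Cl(A)$ is not an integer.

The proof has points in common with the method by which Einollahzadeh \cite{E} compared the trace norm of a matrix with zero diagonal to its entry-wise $L^1$-norm. He bounds the entries of positive semi-definite matrices by their $2\times2$ principal minors, and uses the inequality
\begin{equation}\label{scalar}
|a-b|\le d-\frac{ab}{d}\qquad(d>0,\ a,b\in[-d,d])
\end{equation}
to pass from absolute values to the entries of a Hadamard product. Unequal weights are handled through the Lagrange conditions at a maximum. Similar steps appear here for $\overline A\circ A$, with Jensen's inequality where he uses the Schur product theorem.

The reduction to $2\times2$ principal submatrices also works when the entries are matrices. Let $A=[A_{ij}]$ be partitioned into $n\times n$ blocks, with square diagonal blocks. Take $\Delta(A)$ to be the block diagonal part, define $C_r$ as before, and put $\Cl(A)=\sum_{i\ne j}\norm{A_{ij}}_1$, where $\norm\cdot_1$ is the trace norm. These quantities measure coherence with respect to general measurements \cite{Ab,BKB}.

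\begin{theorem}\label{block}
Every block density matrix $A$ satisfies
\[
C_r(A)\le\ln2\cdot\Cl(A),
\]
and the constant is optimal for all $n\ge2$.
\end{theorem}

We do not know whether the stronger bound of Theorem \ref{main} extends to block matrices with $\Cl(A)>1$.

For lower bounds we use, as in \cite{E}, the duality between the entry-wise $L^1$-norm and the max norm. Define
\[
\varphi_n(b)=\frac{1+b}{n}\ln(1+b)+\frac{n-1-b}{n}\ln\Big(1-\frac b{n-1}\Big),\qquad 0\le b\le n-1 .
\]

\begin{theorem}\label{lower}
Every density matrix $A$ with $n\times n$ blocks, $n\ge2$, satisfies
\[
C_r(A)\ge\varphi_n(\Cl(A)).
\]
The bound is attained for every $n$ and every value of $\Cl(A)$ in $[0,n-1]$, already with blocks of order one.
\end{theorem}

The corresponding minimum for a given robustness of coherence, a quantity that is at most $\Cl$, was found in \cite{RPWL}. Theorems \ref{main} and \ref{lower} together determine the possible pairs $(\Cl,C_r)$; see Corollary \ref{range}.

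The last result concerns ensembles. For density matrices $\rho_1,\dots,\rho_n$ of the same order and a probability vector $(p_1,\dots,p_n)$, the \emph{Holevo quantity} $\chi$ and the \emph{weighted matrix of root fidelities} $G$ are given by
\begin{equation}\label{holevo}
\chi=S\Big(\sum_ip_i\rho_i\Big)-\sum_ip_iS(\rho_i),\qquad
G_{ij}=\sqrt{p_ip_j}\,\norm{\sqrt{\rho_i}\sqrt{\rho_j}}_1 .
\end{equation}
Roga, Fannes and \.Zyczkowski \cite{RFZ} proved that $\chi\le S(G)$ for $n=2$. For $n=3$, Fannes, de Melo, Roga and \.Zyczkowski \cite{FMRZ} showed that $G$ is a density matrix and conjectured the same inequality. For $n\ge4$, the matrix $G$ can have negative eigenvalues. We are not aware of an earlier proof of their conjecture.

\begin{theorem}\label{three}
Every ensemble of three density matrices satisfies $\chi\le S(G)$.
\end{theorem}

Section 2 collects the known results that we use. Theorem \ref{main} is proved in Section 3 and Theorem \ref{block} in Section 4. Section 5 proves Theorems \ref{lower} and \ref{three}, using a lemma established in Section 6.

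\section{Notation and preliminaries}

We write $\norm\cdot_p$ for the Schatten $p$-norm, so $\norm\cdot_\infty$ is the spectral norm. Inequalities between Hermitian matrices refer to the positive semi-definite order, and $0\ln0=0$. The definitions of $S$, $C_r$ and $\Cl$ make sense for positive semi-definite matrices of any trace. On these matrices, $C_r$ and $\Cl$ are continuous, homogeneous of degree one, and additive over direct sums.

The following facts are standard \cite{Bh,Ca}.

\begin{lemma}\label{facts}
Let $A,B$ be positive definite and let $H,K$ be Hermitian.
\begin{enumerate}
\item The derivative of $-S(A+tH)$ at $t=0$ is $\tr(H\ln A)+\tr H$.
\item If $A\le B$, then $\ln A\le\ln B$.
\item If $V^*V=I$, then $V^*(\ln A)V\le\ln(V^*AV)$.
\item (Gibbs) If $\tr A=1$, then $S(A)\le\ln\tr e^H-\tr(AH)$.
\item (Golden--Thompson) $\tr e^{H+K}\le\tr(e^He^K)$.
\item (Lie) $e^{H+K}=\lim_{N\to\infty}(e^{H/N}e^{K/N})^N$.
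\item (H\"older) For matrices of compatible sizes,
\[
|\tr(X_1Y_1\cdots X_NY_N)|\le\prod_{t=1}^N\norm{X_t}_N\norm{Y_t}_\infty .
\]
\end{enumerate}
\end{lemma}

The number $C_r(A)$ is the quantum relative entropy of $A$ with respect to $\Delta(A)$. Relative entropy does not increase under a partial trace \cite{Ca}, which gives the next lemma. It is a form of the main inequality of \cite{RFZ}.

\begin{lemma}\label{partial}
Let $A$ be a density matrix whose blocks are all square of the same order. Then $B=[\tr A_{ij}]$ is a density matrix, and $C_r(A)\ge C_r(B)$.
\end{lemma}

Finally, put $c_k=\ln(1+1/k)$. The slopes $c_k$ of $\Lambda$ are positive and strictly decreasing. Hence $\Lambda$ is strictly increasing and concave, and
\begin{equation}\label{line}
\Lambda(y)\le\ln k+c_k(y-k)\qquad(y\ge1),
\end{equation}
with equality exactly when $k\le y\le k+1$.

\section{Density matrices}

All blocks in this section have order one. We begin with a scalar lemma, which is where the integers enter.

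\begin{lemma}\label{round}
Let $z_1=1$ and $z_2,\dots,z_n\in[0,1]$. Then
\[
\ln\sum_jz_j\le\Lambda\Big(\sum_j\log_2(1+z_j)\Big).
\]
\end{lemma}

\begin{proof}
For $x,y\in[0,1]$ we have
\[
(1+x)(1+y)\ge1+x+y,\qquad (1+x)(1+y)\ge2(x+y).
\]
The second inequality is \eqref{scalar} with $a=x$, $b=-y$ and $d=1$. Suppose that two of the $z_j$, say $x$ and $y$, lie in $(0,1)$. Replace them by $x+y$ and $0$ if $x+y\le1$, and by $1$ and $x+y-1$ otherwise. This preserves $\sum_jz_j$, does not increase $\prod_j(1+z_j)$, and reduces the number of terms in $(0,1)$.

Write $\sum_jz_j=m+\theta$, with $m\ge1$ an integer and $0\le\theta<1$. Repeating the replacement gives
\[
\sum_j\log_2(1+z_j)\ge m+\tau,\qquad\text{where }\tau=\log_2(1+\theta).
\]
The function $t\mapsto\ln(m-1+2^t)$ is convex, and takes the values $\ln m$ and $\ln(m+1)$ at $0$ and $1$. Therefore $\ln(m+\theta)\le\Lambda(m+\tau)$, and the lemma follows because $\Lambda$ is increasing.
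\end{proof}

Let $g(t)=\log_2(1+t^2)$. Its second derivative has the sign of $1-t^2$, so $g$ is strictly convex on $[0,1]$. As $g(0)=0$ and $g(1)=1$, we obtain
\begin{equation}\label{g}
g(ut)\le u\,g(t)\quad(0\le u,t\le1),\qquad g(t)<t\quad(0<t<1).
\end{equation}
For a positive semi-definite matrix $A$ with diagonal $(d_1,\dots,d_n)$, define
\[
r_{ij}=\frac{|A_{ij}|}{\sqrt{d_id_j}},\qquad L(A)=\sum_{i,j}\sqrt{d_id_j}\;g(r_{ij}),
\]
with $r_{ij}=0$ if $d_id_j=0$. The $2\times2$ principal minors of $A$ give $r_{ij}\le1$. Each term of $L(A)$ is therefore at most $\sqrt{d_id_j}$, so $L$ is continuous even where a diagonal entry vanishes. It is also homogeneous of degree one and additive over direct sums. By \eqref{g},
\begin{equation}\label{L}
\tr A\le L(A)\le\tr A+\Cl(A).
\end{equation}
Thus the following bound is stronger than the one in Theorem \ref{main}.

\begin{proposition}\label{prop1}
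For every positive semi-definite matrix $A$ and every integer $k\ge1$,
\begin{equation}\label{linear}
C_r(A)-c_kL(A)\le(\ln k-kc_k)\tr A.
\end{equation}
In particular, $C_r(A)\le\Lambda(L(A))$ if $\tr A=1$.
\end{proposition}

\begin{proof}
Let $M$ be the maximum of $C_r-c_kL$ over the density matrices of order $n$, and let $A$ be any matrix attaining it. We must show that $M\le\ln k-kc_k$. By homogeneity, the function
\[
\Phi=C_r-c_kL-M\tr
\]
is nonpositive on all positive semi-definite matrices of order $n$, and $\Phi(A)=0$.

Order the indices so that $d_1=\max_jd_j$, and put $u_j=\sqrt{d_j/d_1}\in[0,1]$. Write $A=W^*W$, where $W$ has full row rank and columns $w_1,\dots,w_n$. The matrix
\[
\Omega=WW^*=\sum_jw_jw_j^*
\]
is positive definite, and $S(\Omega)=S(A)$.

For $t>0$, let $A(t)$ be the Gram matrix of $\sqrt t\,w_1,w_2,\dots,w_n$. Its first diagonal entry is $td_1$, its numbers $r_{ij}$ do not depend on $t$, and
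\[
S(A(t))=S\big(\Omega+(t-1)w_1w_1^*\big).
\]
By Lemma \ref{facts}(1), at $t=1$ we have
\begin{align*}
\frac d{dt}C_r(A(t))&=w_1^*(\ln\Omega)w_1-d_1\ln d_1,\\
\frac d{dt}L(A(t))&=d_1\sum_ju_j\,g(r_{1j}),\qquad
\frac d{dt}\tr A(t)=d_1 .
\end{align*}
Since $\Phi(A(t))$ has a maximum at $t=1$, it follows that
\begin{equation}\label{stationary}
M=\frac{w_1^*(\ln\Omega)w_1}{d_1}-\ln d_1-c_k\sum_ju_j\,g(r_{1j}).
\end{equation}

Now normalize the first row of the Hadamard product $\overline A\circ A$ by setting
\[
z_j=\frac{|A_{1j}|^2}{d_1^2}=(u_jr_{1j})^2 .
\]
Then $z_1=1$, and all $z_j$ lie in $[0,1]$. The vector $w_1/\sqrt{d_1}$ has norm one, and $w_1^*\Omega w_1=\sum_j|A_{1j}|^2$. Jensen's inequality in an eigenbasis of $\Omega$ therefore gives
\[
\frac{w_1^*(\ln\Omega)w_1}{d_1}-\ln d_1\le\ln\frac{w_1^*\Omega w_1}{d_1^2}=\ln\sum_jz_j .
\]
Put $y=\sum_j\log_2(1+z_j)=\sum_jg(u_jr_{1j})$. Using \eqref{stationary}, then \eqref{g}, Lemma \ref{round} and \eqref{line}, we get
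\begin{equation}\label{chain}
\begin{split}
M&\le\ln\sum_jz_j-c_k\sum_ju_j\,g(r_{1j})\\
&\le\ln\sum_jz_j-c_ky\;\le\;\Lambda(y)-c_ky\;\le\;\ln k-kc_k .
\end{split}
\end{equation}
This proves \eqref{linear}. For the last assertion, take $k=\lfloor L(A)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality follows from Proposition \ref{prop1} and \eqref{L}.

The matrix $J_m/m$ has $C_r=\ln m$ and $1+\Cl=m$. Consider a density matrix that is a direct sum of multiples of $J_k$ and $J_{k+1}$, the latter having total trace $\theta$. By additivity it has $1+\Cl=k+\theta$ and $C_r=\Lambda(k+\theta)$. The operations in the statement change neither quantity. In particular, the matrices
\begin{equation}\label{top}
\frac{1-\theta}{k}J_k\oplus\frac\theta{k+1}J_{k+1}
\end{equation}
attain the bound for every value of $\Cl$.

Conversely, suppose that equality holds for $A$, and delete its zero rows and columns. Since $\Lambda$ is strictly increasing, $L(A)=1+\Cl(A)$. By \eqref{g}, every $r_{ij}$ is then $0$ or $1$. So $A$ is the Gram matrix of vectors that are pairwise parallel or orthogonal. After a permutation, it is a direct sum of matrices of rank one with no zero entries.

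For $k=\lfloor1+\Cl(A)\rfloor$, equality holds in \eqref{linear} for $A$, and hence for every summand. Thus each summand, divided by its trace, is a maximizer in the proof of Proposition \ref{prop1} for its own order $m$, and equality holds throughout \eqref{chain}. Here all $r_{1j}=1$ and $u_j>0$. Equality in the second step of \eqref{chain} gives $g(u_j)=u_j$, so $u_j=1$ for every $j$. The normalized summand is therefore conjugate to $J_m/m$ by a diagonal unitary matrix. Finally $y=m$, and equality in the last step gives $m\in\{k,k+1\}$.
\end{proof}

\begin{remark}
Since $\Lambda(1+b)<b\ln2$ for $b>1$, the equality cases of the conjecture are the direct sums of multiples of $J_1$ and $J_2$, up to the operations in Theorem \ref{main}. Examples of this kind appear in \cite{RPWL}.
\end{remark}

\section{Block matrices}

To prove Theorem \ref{block}, we join $\Delta(A)$ to $A$ by a segment and bound the gradient of the entropy one block at a time. For a block matrix $X$ and $i\ne j$, let $X[i,j]$ be its principal submatrix on the block rows and columns $i$ and $j$.

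\begin{lemma}\label{log}
Let $A$ be a positive definite block matrix, $D=\Delta(A)$, and $A_s=(1-s)D+sA$. For $0\le s<1$ and $i\ne j$,
\[
\norm{(\ln A_s)_{ij}}_\infty\le\frac12\ln\frac{1+s}{1-s}.
\]
\end{lemma}

\begin{proof}
Put $K=\ln A_s-\ln D$. Since $A_s\ge(1-s)D$, Lemma \ref{facts}(2) gives $K\ge\ln(1-s)\,I$.

The matrix $2D[i,j]-A[i,j]$ is obtained from $A[i,j]$ by conjugation with $I\oplus(-I)$, so it is positive definite. Hence $A_s[i,j]\le(1+s)D[i,j]$. By parts (3) and (2) of Lemma \ref{facts},
\[
(\ln A_s)[i,j]\le\ln\big(A_s[i,j]\big)\le\ln(1+s)\,I+\ln\big(D[i,j]\big).
\]
As $D$ is block diagonal, $\ln(D[i,j])=(\ln D)[i,j]$. Therefore
\[
\ln(1-s)\,I\le K[i,j]\le\ln(1+s)\,I .
\]
It follows that $K[i,j]-\frac12\ln(1-s^2)\,I$ has spectral norm at most $\frac12\ln\frac{1+s}{1-s}$. The matrix $(\ln A_s)_{ij}$ is one of its blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
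By continuity we may assume that $A$ is positive definite. The matrix $A-D$ has zero diagonal blocks, so Lemma \ref{facts}(1) and Lemma \ref{log} give
\begin{align*}
C_r(A)=S(A_0)-S(A_1)&=\int_0^1\sum_{i\ne j}\tr\big(A_{ij}(\ln A_s)_{ji}\big)\,ds\\
&\le\sum_{i\ne j}\norm{A_{ij}}_1\int_0^1\frac12\ln\frac{1+s}{1-s}\,ds=\ln2\cdot\Cl(A).
\end{align*}
Equality holds for $\frac12J_2\oplus0$, with blocks of order one.
\end{proof}

\section{The dual version}

For a block density matrix $A$, put $G=[\norm{A_{ij}}_1]$ and $p_i=G_{ii}=\tr A_{ii}$. Then $G$ is real symmetric of trace one, and $S(\Delta(G))=-\sum_ip_i\ln p_i$. Writing $A_{ij}=W_i^*W_j$, we see that
\[
G_{ij}\le\norm{W_i}_2\norm{W_j}_2=\sqrt{p_ip_j}.
\]
In particular $\Cl(A)\le n-1$.

Gibbs' inequality reduces a comparison of $A$ with $G$ to a comparison of traces of exponentials, with spectral norms of blocks in place of trace norms.

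\begin{lemma}\label{exp}
Let $H$ be a Hermitian matrix with $n\times n$ blocks. Let $h$ be a real symmetric matrix of order $n$ such that $\tr e^{H_{ii}}\le e^{h_{ii}}$ for all $i$, and $\norm{H_{ij}}_\infty\le h_{ij}$ for all $i\ne j$. Then $\tr e^H\le\tr e^h$.
\end{lemma}

The proof is given in Section \ref{expsec}.

\begin{proposition}\label{prop2}
Let $A$ be a density matrix with $n\times n$ blocks, and let $h$ be real symmetric of order $n$. The inequality
\begin{equation}\label{dual}
C_r(A)\ge S(\Delta(G))+\tr(Gh)-\ln\tr e^h
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item $h_{ij}\ge0$ for all $i\ne j$;
\item $n=3$, and all blocks of $A$ are square of the same order.
\end{enumerate}
\end{proposition}

\begin{proof}
By continuity we may assume that $A$ is positive definite.

In the first case, use singular value decompositions to choose matrices $U_{ij}=U_{ji}^*$, $i\ne j$, with $\norm{U_{ij}}_\infty\le1$ and $\tr(U_{ij}^*A_{ij})=G_{ij}$. Define a Hermitian block matrix by
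\[
H_{ii}=\ln(A_{ii}/p_i)+h_{ii}I,\qquad H_{ij}=h_{ij}U_{ij}\quad(i\ne j).
\]
Then $\tr e^{H_{ii}}=e^{h_{ii}}$, so $\tr e^H\le\tr e^h$ by Lemma \ref{exp}. Moreover,
\[
\tr(AH)=S(\Delta(G))-S(\Delta(A))+\tr(Gh).
\]
Substituting these relations in Lemma \ref{facts}(4) gives \eqref{dual}.

In the second case we may suppose that some off-diagonal entry of $h$ is negative, and after relabeling that $h_{13}<0$. By polar decomposition there are unitary matrices $U_1$ and $U_3$ such that $U_1^*A_{12}$ and $A_{23}U_3$ are positive semi-definite. Put $U_2=I$ and $B=[\tr(U_i^*A_{ij}U_j)]$. Then $B$ agrees with $G$ except possibly in the positions $(1,3)$ and $(3,1)$, and $|B_{13}|\le G_{13}$. Since $h_{13}<0$, we have $\tr(Bh)\ge\tr(Gh)$.

Conjugation by $U_1\oplus U_2\oplus U_3$ does not change $C_r(A)$. Lemma \ref{partial} and Lemma \ref{facts}(4) now give
\[
C_r(A)\ge S(\Delta(G))-S(B)\ge S(\Delta(G))+\tr(Bh)-\ln\tr e^h,
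\]
and \eqref{dual} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $b=\Cl(A)$, and suppose first that all $p_i>0$. For $t\ge0$, apply the first case of Proposition \ref{prop2} to $h=\ln\Delta(G)+tJ_n$. We have
\[
S(\Delta(G))+\tr(Gh)=t(1+b).
\]
Every diagonal entry of $e^{tJ_n}$ equals $(e^{nt}+n-1)/n$, so by Lemma \ref{facts}(5) this number is an upper bound for $\tr e^h$. Hence
\[
C_r(A)\ge t(1+b)-\ln\frac{e^{nt}+n-1}{n}.
\]
By continuity this holds for all $A$. If $b<n-1$, choose $t\ge0$ with
\[
e^{nt}=\frac{(1+b)(n-1)}{n-1-b}.
\]
The right-hand side of the inequality then equals $\varphi_n(b)$. If $b=n-1$, let $t\to\infty$.

For sharpness, consider
\begin{equation}\label{bottom}
\frac1n\Big(I+\frac b{n-1}(J_n-I)\Big).
\end{equation}
Its eigenvalues are $\frac{1+b}n$ and $\frac1n(1-\frac b{n-1})$, the latter with multiplicity $n-1$. Thus it is a density matrix with $\Cl=b$ and $C_r=\varphi_n(b)$.
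\end{proof}

\begin{corollary}\label{range}
Let $\mathcal R_n$ be the set of pairs $(\Cl(A),C_r(A))$ for density matrices $A$ of order $n\ge2$, with blocks of order one. Then
\begin{align*}
\operatorname{conv}\mathcal R_n&=\{(b,c):0\le b\le n-1,\ \varphi_n(b)\le c\le\Lambda(1+b)\},\\
\bigcup_n\mathcal R_n&=\{(0,0)\}\cup\{(b,c):b>0,\ 0<c\le\Lambda(1+b)\}.
\end{align*}
\end{corollary}

\begin{proof}
The first region is convex, since $\varphi_n$ is convex and $\Lambda$ is concave. It contains $\mathcal R_n$ by Theorems \ref{main} and \ref{lower}. Its lower boundary is attained by \eqref{bottom}, and the vertices of its upper boundary by $\frac1kJ_k\oplus0$, $1\le k\le n$. This proves the first equality.

Fix $b>0$. For large $n$, both \eqref{bottom} and the matrix \eqref{top} with $k+\theta=1+b$, padded with zeros, have order $n$, nonnegative entries and $\Cl=b$. On the segment joining them, $\Cl$ is constant and $C_r$ takes every value in $[\varphi_n(b),\Lambda(1+b)]$. The second equality follows because $\varphi_n(b)\to0$, and because $C_r(A)>0$ unless $A$ is diagonal.
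\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $W$ be the block row with blocks $\sqrt{p_i\rho_i}$, and put $A=W^*W$. The matrix $[\norm{A_{ij}}_1]$ is the matrix $G$ of \eqref{holevo}. Since $WW^*=\sum_ip_i\rho_i$ and $\Delta(A)=\bigoplus_ip_i\rho_i$,
\begin{equation}\label{dictionary}
C_r(A)=S(\Delta(G))-\chi .
\end{equation}
The second case of Proposition \ref{prop2} now gives
\[
\chi\le\ln\tr e^h-\tr(Gh)
\]
for every real symmetric $h$ of order three.

If $w$ is a real unit eigenvector of $G$ with eigenvalue $\mu$, the choice $h=-tww^T$ gives $\chi\le\ln3+t\mu$ for all $t\ge0$. Hence $\mu\ge0$, which recovers the positivity of $G$. We may therefore take $h=\ln(G+\varepsilon I)$, $\varepsilon>0$, to obtain
\[
\chi\le\ln(1+3\varepsilon)-\tr\big(G\ln(G+\varepsilon I)\big).
\]
The right-hand side tends to $S(G)$ as $\varepsilon\to0$.
\end{proof}

\begin{remark}
The identity \eqref{dictionary} holds for ensembles of any size $n\ge2$. With $b=\sum_{i\ne j}G_{ij}$, Theorems \ref{block} and \ref{lower} therefore give
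\[
\varphi_n(b)\le-\sum_ip_i\ln p_i-\chi\le b\ln2 .
\]
For two equally likely states, the upper bound also follows from the inequalities of Fuchs and van de Graaf \cite{FG}.
\end{remark}

\section{Proof of Lemma \ref{exp}}\label{expsec}

We use the expansion over closed walks that is familiar from diamagnetic inequalities (cf.\ \cite{HSU}), and estimate each walk by H\"older's inequality.

\begin{proof}[Proof of Lemma \ref{exp}]
Write $H=H_0+V$ and $h=h_0+v$, where $H_0=\Delta(H)$ and $h_0=\Delta(h)$. Fix an integer $N\ge1$.

\medskip\noindent\textbf{Step 1.} We bound the individual factors. The entries of $v$ are nonnegative, and $\norm{V_{ij}}_\infty\le v_{ij}$ for all $i,j$. By induction, $\norm{(V^m)_{ij}}_\infty\le(v^m)_{ij}$ for every $m\ge0$. Summing the exponential series gives
\[
\norm{(e^{V/N})_{ij}}_\infty\le(e^{v/N})_{ij}.
\]
For the diagonal blocks we have
\[
\norm{e^{H_{ii}/N}}_N=(\tr e^{H_{ii}})^{1/N}\le e^{h_{ii}/N}.
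\]

\medskip\noindent\textbf{Step 2.} We sum over closed walks. With the convention $i_{N+1}=i_1$, Lemma \ref{facts}(7) and Step 1 give
\begin{align*}
\big|\tr(e^{H_0/N}e^{V/N})^N\big|
&\le\sum_{i_1,\dots,i_N}\Big|\tr\prod_{t=1}^Ne^{H_{i_ti_t}/N}(e^{V/N})_{i_ti_{t+1}}\Big|\\
&\le\sum_{i_1,\dots,i_N}\prod_{t=1}^Ne^{h_{i_ti_t}/N}(e^{v/N})_{i_ti_{t+1}}\\
&=\tr(e^{h_0/N}e^{v/N})^N .
\end{align*}
By Lemma \ref{facts}(6), the two ends tend to $\tr e^H$ and $\tr e^h$ as $N\to\infty$.
\end{proof}

\end{document}
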